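\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[matrix,arrow]{xy}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\mI}{\mathbb I}
\newcommand{\Mod}{\mathrm{Mod}\text{-}}
\newcommand{\Mon}{\mathrm{Mon}}
\DeclareMathOperator{\End}{End}

\title{Equivalences of monoids and modules by lifting actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Schwede and Shipley that a weak
monoidal Quillen equivalence induces Quillen equivalences on monoids and
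on modules. The usual argument filters free extensions of monoids and
proceeds by induction over cells. We instead lift an action along one
trivial fibration of monoids and apply the two-out-of-six property. The
left adjoints enter only through their universal properties.

\medskip\noindent
{\bf AMS Classification}\quad 55U35; 18N40, 18M05

\noindent
{\bf Keywords}\quad Monoidal model category, Quillen equivalence,
endomorphism monoid
\end{abstract}

\section{Introduction}

This paper gives a new proof of the main theorem of Schwede and Shipley's
{\em Equivalences of monoidal model categories}~\cite[Thm.~3.12]{SS03}.
That theorem concerns a Quillen equivalence
$\lambda\colon\cD\rightleftarrows\cC\colon R$ in which $R$ is lax monoidal,
while $\lambda$ preserves tensor products only up to weak equivalence. The
functor $R$ then passes to monoids and modules, but its left adjoints on
those categories are in general different from $\lambda$. The standard example
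is the Dold-Kan correspondence, for which the theorem compares simplicial
rings and modules with connective differential graded
ones~\cite[\S4]{SS03}.

In the statement, a model structure on monoids or modules always has the
underlying weak equivalences and fibrations. We call a monoid or module
{\em projective} if maps out of it lift along all underlying trivial
fibrations of monoids, respectively modules. In a model structure as above,
the projective objects are exactly the cofibrant ones. The other terms are
recalled in Section~\ref{sec-pairs}.

\begin{theorem}[Schwede-Shipley]\label{thm-main}
Let $\lambda\colon\cD\rightleftarrows\cC\colon R$ be a weak monoidal Quillen
equivalence between monoidal model categories with cofibrant units.
\begin{enumerate}
\item[\rm(1)] Let $B$ be a projective monoid in $\cD$, and let $LB$ be its
image under the left adjoint on monoids. If the modules over $B$ and over
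$LB$ have model structures, then
\[ L_B\colon \Mod B\ \rightleftarrows\ \Mod LB\colon R \]
is a Quillen equivalence.
\item[\rm(2)] If $\cC$ and $\cD$ satisfy Quillen invariance, then
\[ L^A\colon \Mod RA\ \rightleftarrows\ \Mod A\colon R \]
is a Quillen equivalence for every fibrant monoid $A$ in $\cC$. If moreover
$R$ preserves weak equivalences between monoids, then $A$ need not be
fibrant.
\item[\rm(3)] If the monoids in $\cC$ and in $\cD$ have model structures, then
\[ L\colon \Mon(\cD)\ \rightleftarrows\ \Mon(\cC)\colon R \]
is a Quillen equivalence.
\end{enumerate}
\end{theorem}

The difficulty lies in showing that the comparison maps $\lambda B\to LB$
and $\lambda M\to L_BM$ are weak equivalences for projective $B$ and $M$.
In~\cite[Prop.~5.1]{SS03} this is done by transfinite induction over the
cells of $B$. Each cell attachment is given the infinite filtration
of~\cite[Lemma~6.2]{SS00}, whose stages are glued along colimits of
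punctured cubes. These cubes and filtrations are compared in the two
categories, and a second cell induction treats modules. The theorem has been
extended to enriched categories and operads by Muro~\cite{Mu14,Mu15}, Pavlov
and Scholbach~\cite{PS} and White and Yau~\cite{WY}. As far as we know, all
of these proofs depend on a similar analysis of free extensions. P\'eroux
\cite{Pe} has a version for $\infty$-categories; to return from there to
strict monoids one needs a rectification theorem, and with it further
hypotheses.

We do not analyze free extensions. Choose a fibrant replacement $L_BM\to N$
of modules, and factor $\lambda M\to N$ in $\cC$ as a trivial cofibration
followed by a fibration $X\to N$. We show that the action on $N$ lifts to
$X$, in such a way that there are maps
\[ \lambda M\longrightarrow L_BM\longrightarrow X\longrightarrow N \]
for which both composites of two consecutive arrows are weak equivalences.
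Then all three arrows are weak equivalences. This settles the case of
modules, and the case of monoids follows by taking $M=B$.

Transferring structure by means of the endomorphism object of a map is a
well known technique. It is the model categorical form of the homotopy
invariance principle of Boardman and Vogt~\cite{BV}, developed by
Rezk~\cite{Re}, Berger and Moerdijk~\cite[Thm.~3.5]{BM} and
Fresse~\cite{Fr}; Lemma~\ref{lem-transfer} is an instance. Dugger and
Shipley~\cite[\S\S3--4]{DS} compare endomorphism monoids across a Quillen
pair, and Lemma~\ref{lem-hom} is essentially contained in their Section~3.
What we add is the simultaneous lifting of actions in $\cC$ and $\cD$
(Lemma~\ref{lem-lift}) and the observation that this implies the comparison
of left adjoints. The formal passage from that comparison to
Theorem~\ref{thm-main} follows~\cite{SS03}. No result of \cite{SS00} or
\cite{SS03} is assumed.

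\medskip\noindent
{\bf Organization}\quad
Section~\ref{sec-one} introduces the method in a single category.
Section~\ref{sec-pairs} recalls weak monoidal Quillen pairs and states the
comparison of left adjoints. Section~\ref{sec-proofs} proves the comparison
and Theorem~\ref{thm-main}. Part~(2) uses projective and fibrant
replacements of monoids, which the proof in~\cite{SS03} takes from model
structures on monoids. Since the statement of~(2) does not mention these
model structures, Section~\ref{sec-replace} constructs the replacements
without them. A reader who grants the model structures can omit that
section. All modules are right modules.

\section{Actions in one monoidal model category}\label{sec-one}

In this section we fix conventions and show that an action of a projective
monoid passes to the middle term of a factorization. The argument is the
pattern for the main step in Section~\ref{sec-proofs}.

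\subsection{Conventions}

Model categories are complete and cocomplete. A {\em monoidal model
category} is a model category with a closed symmetric monoidal structure
$(\otimes,\mI)$ which satisfies the pushout product axiom and the unit
axiom~\cite[4.2.6]{Ho}. We assume that $\mI$ is cofibrant, so the unit axiom
is automatic. Unless we say otherwise, the words cofibration, fibration,
weak equivalence, cofibrant and fibrant refer to the {\em underlying}
category, also when they are applied to monoids or modules.

We write $[X,-]$ for the right adjoint of $X\otimes-$. We use Ken Brown's
lemma, by which left Quillen functors preserve weak equivalences between
cofibrant objects~\cite[1.1.12]{Ho}, and the following standard facts.
\begin{enumerate}
\item[(F1)] For a cofibration $i\colon X\to X'$ and a fibration
$q\colon Z\to Z'$, the map
\[ (i^*,q_*)\colon [X',Z]\longrightarrow [X,Z]\times_{[X,Z']}[X',Z'] \]
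is a fibration, which is trivial if $i$ or $q$ is~\cite[4.2.2]{Ho}.
\item[(F2)] The base change along a fibration of a weak equivalence between
fibrant objects is a weak equivalence~\cite[13.1.2]{Hi}.
\item[(F3)] (Two out of six.) If $gf$ and $hg$ are weak equivalences, then
so are $f$, $g$ and $h$. Indeed, $g$ has a left and a right inverse in the
homotopy category, and the maps inverted there are the weak
equivalences~\cite[1.2.10]{Ho}.
\item[(F4)] A natural transformation of left Quillen functors is a weak
equivalence on all cofibrant objects if and only if the conjugate
transformation of right adjoints is a weak equivalence on all fibrant
objects~\cite[1.4.4]{Ho}.
\end{enumerate}

\subsection{Endomorphism monoids}\label{sub-end}

We take composition in the order $[X,Y]\otimes[Y,Z]\to[X,Z]$. An action of a
monoid $B$ on $X$ is then the same as a monoid map
$\alpha_X\colon B\to[X,X]$. For any map $g\colon X\to Y$, the pullback
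\[ \End(g)\ =\ [X,X]\times_{[X,Y]}[Y,Y] \]
of $g_*$ and $g^*$ is a submonoid of $[X,X]\times[Y,Y]$, because composition
is associative and unital. Given actions of $B$ on $X$ and $Y$, the map $g$
is $B$-linear if and only if $g_*\alpha_X=g^*\alpha_Y$, that is, if and only
if $(\alpha_X,\alpha_Y)$ factors through $\End(g)$.

Limits of monoids are formed in the underlying category, so preimages and
intersections of submonoids are submonoids. When we describe a subobject of
a product by equations, the variables stand for the projections and the
subobject is the joint equalizer.

\begin{lemma}\label{lem-transfer}
Let $B$ be a projective monoid. Suppose that a $B$-linear map is factored in
the underlying category as
$M\xrightarrow{\,i\,}Z\xrightarrow{\,q\,}N$, where $i$ is a cofibration, $q$
is a fibration, and one of them is trivial. Then $B$ has an action on $Z$
for which $i$ and $q$ are linear.
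\end{lemma}

\begin{proof}
Since $qi$ is linear, we can form the pullback
\[\xymatrix@C=24mm{
P\ar[r]\ar[d] & [Z,Z]\ar[d]^{(i^*,\,q_*)}\\
B\ar[r]_-{(i_*\alpha_M,\ q^*\alpha_N)} & [M,Z]\times_{[M,N]}[Z,N]\ .}\]
It is the subobject of pairs $(b,z)$ in $B\times[Z,Z]$ with
$i_*\alpha_Mb=i^*z$ and $q_*z=q^*\alpha_Nb$. These equations define the
preimages of $\End(i)$ and $\End(q)$, so $P$ is a submonoid. By (F1) the
projection $P\to B$ is a trivial fibration, and so it has a section in
monoids. The composite $B\to P\to[Z,Z]$ is the required action.
\end{proof}

\begin{corollary}\label{cor-cofibrant}
If $B$ is a projective monoid, then every projective $B$-module is
cofibrant. In particular, $B$ is cofibrant.
\end{corollary}

\begin{proof}
Let $M$ be a projective module and $q\colon Z\to M$ a trivial fibration with
$Z$ cofibrant. Lemma~\ref{lem-transfer}, applied to $\emptyset\to Z\to M$,
makes $q$ linear. So $q$ has a section, and $M$ is a retract of $Z$. The
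module $B$ is projective because it is free on the cofibrant object $\mI$.
\end{proof}

\section{Weak monoidal pairs}\label{sec-pairs}

In this section we recall the definitions from \cite[3.6, 3.11]{SS03}, state
the comparison of left adjoints, and express the hypotheses in terms of
function objects.

\subsection{Definitions}

Let $\lambda\colon\cD\rightleftarrows\cC\colon R$ be a Quillen pair between
monoidal model categories. We write $g^\flat\colon\lambda Y\to X$ for the
adjoint of $g\colon Y\to RX$. The pair is a Quillen equivalence if, for $Y$
cofibrant and $X$ fibrant, $g$ is a weak equivalence precisely when
$g^\flat$ is.

\begin{definition}\label{def-weak}
Suppose that $R$ is lax monoidal, with structure maps
$\varphi\colon RX\otimes RX'\to R(X\otimes X')$ and $\nu\colon\mI\to R\mI$.
The Quillen pair is {\em weak monoidal} if
\begin{enumerate}
\item[(i)] for all cofibrant $Y$ and $K$, the map
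$\tilde\varphi\colon\lambda(Y\otimes K)\to\lambda Y\otimes\lambda K$ adjoint
to $Y\otimes K\to R\lambda Y\otimes R\lambda K
\xrightarrow{\varphi}R(\lambda Y\otimes\lambda K)$ is a weak equivalence, and
\item[(ii)] $\nu^\flat\colon\lambda\mI\to\mI$ is a weak equivalence.
\end{enumerate}
\end{definition}

The map $\varphi$ is not required to respect the symmetries. From now on we
fix a weak monoidal Quillen pair.

\begin{definition}
A monoidal model category satisfies {\em Quillen invariance} if the modules
over every monoid have a model structure, and restriction along every weak
equivalence of monoids is a right Quillen equivalence.
\end{definition}

\subsection{Comparing the left adjoints}

The functor $R$ takes monoids to monoids and $A$-modules to $RA$-modules.
For a monoid $B$ in $\cD$, it takes $LB$-modules to $B$-modules by
restriction along the adjunction unit $\eta\colon B\to RLB$. The left
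adjoints of these three functors are denoted $L$, $L^A$ and $L_B$. They
exist by the adjoint lifting theorem~\cite[4.5.6]{Bo}, since the categories
of modules and of monoids are monadic and cocomplete; for colimits of
monoids see~\cite{Po}. As $R$ preserves trivial fibrations, $L$ preserves
projective monoids.

For a monoid $B$ in $\cD$ and a $B$-module $M$, let
\[ \xi_B\colon\lambda B\to LB \qquad\text{and}\qquad
   \chi_M\colon\lambda M\to L_BM \]
be obtained by applying $(-)^\flat$ to the units $B\to RLB$ and
$M\to RL_BM$. If $g$ is a monoid map $B\to RA$, respectively a module map
$M\to RN$, then its structured adjoint $\hat g\colon LB\to A$, respectively
$\hat g\colon L_BM\to N$, satisfies
\begin{equation}\label{eq-adjoints}
 \hat g\,\xi_B=g^\flat\ ,\qquad\text{respectively}\qquad
 \hat g\,\chi_M=g^\flat\ .
\end{equation}

\begin{proposition}\label{prop-compare}
Let $B$ be a projective monoid in $\cD$.
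\begin{enumerate}
\item[\rm(1)] The map $\chi_M$ is a weak equivalence for every projective
$B$-module $M$.
\item[\rm(2)] The map $\xi_B$ is a weak equivalence.
\end{enumerate}
\end{proposition}

We prove this in Section~\ref{sec-proofs}. It needs no model structure on
monoids or modules.

\subsection{Function objects}\label{sub-hom}

Let $\rho\colon R[X,Z]\to[RX,RZ]$ be the natural map adjoint to
\[ RX\otimes R[X,Z]\xrightarrow{\ \varphi\ }R(X\otimes[X,Z])
   \xrightarrow{R(\mathrm{ev})}RZ\ . \]
For $Z=X$ this is the action obtained by applying $R$ to the $[X,X]$-module
$X$, so in that case $\rho$ is a monoid map.

By adjunction, an action of $LB$ on an object $X$ of $\cC$ is the same as a
monoid map
\[ \beta_X\colon B\longrightarrow R[X,X]\ , \]
and the induced action of $B$ on $RX$ is $\rho\beta_X$. Likewise, a map
$p\colon X\to N$ between $LB$-modules is linear if and only if
$(\beta_X,\beta_N)$ factors through the submonoid
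\[ R\End(p)\ =\ R[X,X]\times_{R[X,N]}R[N,N]\ . \]
Thus we can construct $LB$-modules without knowing what $LB$ looks like.

\begin{lemma}\label{lem-hom}
Let $X$ and $Y$ be cofibrant and let $v\colon Y\to RX$ be a map such that
$v^\flat$ is a weak equivalence. Then for every fibrant $Z$ in $\cC$, the map
\[ \theta_Z=v^*\rho\colon R[X,Z]\longrightarrow[Y,RZ] \]
is a weak equivalence between fibrant objects.
\end{lemma}

\begin{proof}
The functors $R[X,-]$ and $[Y,R-]$ are right Quillen functors, with left
adjoints $X\otimes\lambda(-)$ and $\lambda(Y\otimes-)$. By the definitions
of $\rho$ and $\tilde\varphi$, the transformation $\theta$ is conjugate to
\[ \lambda(Y\otimes K)\xrightarrow{\ \tilde\varphi\ }
   \lambda Y\otimes\lambda K\xrightarrow{v^\flat\otimes1}
   X\otimes\lambda K\ . \]
For cofibrant $K$, the first map is a weak equivalence by
Definition~\ref{def-weak}(i) and the second by Ken Brown's lemma. Now apply
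(F4).
\end{proof}

\section{Proofs}\label{sec-proofs}

In this section we lift actions in $\cC$ and $\cD$ at the same time, and
deduce Proposition~\ref{prop-compare} and Theorem~\ref{thm-main}.

\subsection{Lifting two actions at once}

\begin{lemma}\label{lem-lift}
Let $B$ be a projective monoid in $\cD$, let $W$ be a $B$-module and let $N$
be a fibrant $LB$-module. Consider a map $p\colon X\to N$ in $\cC$ and a
commutative square in $\cD$
\[\xymatrix{ Y\ar[r]^-v\ar[d]_u & RX\ar[d]^{Rp}\\ W\ar[r]_-f & RN }\]
in which $f$ is $B$-linear. Suppose that
\begin{enumerate}
\item[\rm(a)] $f$, $p$ and $(u,v)\colon Y\to W\times_{RN}RX$ are fibrations;
\item[\rm(b)] $X$ and $Y$ are cofibrant, and $u$ and $v^\flat$ are weak
equivalences.
\end{enumerate}
Then there are actions of $B$ on $Y$ and of $LB$ on $X$ for which $u$, $v$
and $p$ are linear.
\end{lemma}

\begin{proof}
By (a), the maps $u$ and $v$ are fibrations and $X$ is fibrant. Using the
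maps $\theta$ of Lemma~\ref{lem-hom}, put
\[ E=[Y,Y]\times_{[Y,RX]}R[X,X]\ ,\qquad
   H=[Y,W]\times_{[Y,RN]}R[X,N]\ . \]
We claim that the map $\pi\colon E\to H$ induced by $u_*$ and $R(p_*)$ is a
trivial fibration. It factors as
\[ E\longrightarrow[Y,W]\times_{[Y,RN]}R[X,X]\longrightarrow H\ . \]
The first map is a base change of
$(u,v)_*\colon[Y,Y]\to[Y,W\times_{RN}RX]$, and the second is a base change
of $R(p_*)\colon R[X,X]\to R[X,N]$. So $\pi$ is a fibration by (F1). Next,
consider the commutative square
\[\xymatrix{ E\ar[r]\ar[d]_\pi & [Y,Y]\ar[d]^{u_*}\\ H\ar[r] & [Y,W]\ . }\]
The horizontal maps are the base changes of $\theta_X$ and $\theta_N$ along
the fibrations $v_*$ and $f_*$. They are weak equivalences by
Lemma~\ref{lem-hom} and (F2). Since $u_*$ is a trivial fibration by (F1),
$\pi$ is a weak equivalence. This proves the claim.

The maps $u^*\alpha_W$ and $R(p^*)\beta_N$ define a map $B\to H$, since
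linearity of $f$ gives
\[ f_*u^*\alpha_W=(fu)^*\rho\beta_N=(Rp\circ v)^*\rho\beta_N
   =\theta_NR(p^*)\beta_N\ . \]
The pullback $P=B\times_HE$ is the subobject of triples $(b,y,x)$ in the
monoid $B\times[Y,Y]\times R[X,X]$ with
\[ u_*y=u^*\alpha_Wb\ ,\qquad v_*y=v^*\rho x\ ,\qquad
   R(p_*)x=R(p^*)\beta_Nb\ . \]
These equations define the preimages of $\End(u)$, $\End(v)$ and $R\End(p)$
under monoid maps, so $P$ is a submonoid. The projection $P\to B$ is a base
change of $\pi$, hence a trivial fibration, and so it has a section in
monoids. The components $B\to[Y,Y]$ and $B\to R[X,X]$ of the section are the
two actions, and the three equations say that $u$, $v$ and $p$ are linear.
\end{proof}

\subsection{Proof of Proposition \ref{prop-compare}}

(1)\quad By Corollary~\ref{cor-cofibrant}, $M$ is cofibrant, and hence so is
$\lambda M$. Since $LB$ is projective, Lemma~\ref{lem-transfer} applied to
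the map from $L_BM$ to the terminal module gives a linear weak equivalence
$\hat g\colon L_BM\to N$ with $N$ fibrant. Let $g\colon M\to RN$ be the
corresponding $B$-linear map. We choose three factorizations, each into a
trivial cofibration followed by a fibration:
\begin{align*}
 g&\colon\ M\xrightarrow{\ i\ }W\xrightarrow{\ f\ }RN\ ,\\
 g^\flat&\colon\ \lambda M\xrightarrow{\ j^\flat\ }X\xrightarrow{\ p\ }N\ ,\\
 (i,j)&\colon\ M\xrightarrow{\ k\ }Y\xrightarrow{(u,v)}W\times_{RN}RX\ .
\end{align*}
The second line defines $j\colon M\to RX$, and the third makes sense because
$fi=g=Rp\circ j$. By Lemma~\ref{lem-transfer} we can make $W$ a $B$-module so
that $i$ and $f$ are linear. The objects $X$ and $Y$ are cofibrant. The
relations $uk=i$ and $v^\flat\circ\lambda k=j^\flat$ show that $u$ and
$v^\flat$ are weak equivalences. So Lemma~\ref{lem-lift} provides actions for
which $u$, $v$ and $p$ are linear.

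Now $u$ is a trivial fibration of $B$-modules and $M$ is projective. Hence
there is a {\em linear} map $s\colon M\to Y$ with $us=i$; it is a weak
equivalence because $u$ and $i$ are. Let $t\colon L_BM\to X$ be the
structured adjoint of the linear map $vs\colon M\to RX$, and consider
\[ \lambda M\xrightarrow{\ \chi_M\ }L_BM\xrightarrow{\ t\ }X
   \xrightarrow{\ p\ }N\ . \]
By \eqref{eq-adjoints} we have $t\chi_M=v^\flat\circ\lambda s$, which is a weak
equivalence by Ken Brown's lemma. The linear map $pt$ is the structured
adjoint of $Rp\circ vs=fus=g$, so it is the weak equivalence $\hat g$. By
(F3), $\chi_M$ is a weak equivalence.

\medskip\noindent
(2)\quad Take $M=B$, the free module on $\mI$. The module $L_BB$ represents
the functor $N\mapsto\cD(\mI,RN)\cong\cC(\lambda\mI,N)$, so it is the free
module $\lambda\mI\otimes LB$. The unit $\eta\colon B\to RLB$ is $B$-linear,
and its restriction to $\mI$ is $\mI\xrightarrow{\nu}R\mI\to RLB$. Its
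adjoint as a module map is therefore $\nu^\flat\otimes1$. By
\eqref{eq-adjoints}, $\xi_B=\eta^\flat$ is the composite
\[ \lambda B\xrightarrow{\ \chi_B\ }\lambda\mI\otimes LB
   \xrightarrow{\nu^\flat\otimes1}\mI\otimes LB\cong LB\ . \]
The first map is a weak equivalence by (1). So is the second, since
$\nu^\flat$ is a weak equivalence between cofibrant objects and $LB$ is
cofibrant by Corollary~\ref{cor-cofibrant}. \qed

\subsection{Proof of Theorem \ref{thm-main}}

In all three parts $R$ preserves fibrations and trivial fibrations, so the
adjunctions are Quillen pairs.

\medskip\noindent
(1)\quad Let $M$ be a projective $B$-module, $N$ a fibrant $LB$-module and
$g\colon M\to RN$ a linear map. Since $M$ is cofibrant by
Corollary~\ref{cor-cofibrant} and $(\lambda,R)$ is a Quillen equivalence, $g$
is a weak equivalence if and only if $g^\flat=\hat g\chi_M$ is. By
Proposition~\ref{prop-compare}(1), this holds if and only if $\hat g$ is a
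weak equivalence.

\medskip\noindent
(3)\quad Let $B$ be a projective monoid in $\cD$ and $A$ a fibrant monoid in
$\cC$. The same argument, with $g^\flat=\hat g\xi_B$ and
Proposition~\ref{prop-compare}(2), shows that a monoid map $g\colon B\to RA$
is a weak equivalence if and only if $\hat g\colon LB\to A$ is. This
assertion proves (3), and it holds whether or not the monoids have model
structures.

\medskip\noindent
(2)\quad We use that Quillen equivalences satisfy two out of
three~\cite[1.3.15]{Ho}. For monoid maps $g\colon B\to RA$ and
$\psi\colon A\to A'$ there are commutative squares of right Quillen functors
\[\xymatrix@C=13mm{
\Mod A\ar[r]^-{\hat g^*}\ar[d]_R & \Mod LB\ar[d]^R &
\Mod A'\ar[r]^-{\psi^*}\ar[d]_R & \Mod A\ar[d]^R\\
\Mod RA\ar[r]_-{g^*} & \Mod B &
\Mod RA'\ar[r]_-{(R\psi)^*} & \Mod RA\ .}\]
Suppose that $A$ is fibrant, and choose a weak equivalence
$g\colon B\to RA$ with $B$ projective, from a model structure on monoids or
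from Lemma~\ref{lem-projective}. By the proof of (3), $\hat g$ is a weak
equivalence. In the first square the horizontal functors are Quillen
equivalences by Quillen invariance, and the right hand functor is one by~(1).
Hence so is the left hand functor.

Finally, suppose that $R$ preserves weak equivalences between monoids. If
$\psi$ is a weak equivalence, the second square shows that the conclusion
holds for $A$ if and only if it holds for $A'$. Every monoid is connected by
weak equivalences to a fibrant one, by a model structure on monoids or by
Lemma~\ref{lem-fibrant}. So the conclusion holds for all $A$. \qed

\begin{remark}
The proofs of Proposition~\ref{prop-compare}(1) and
Theorem~\ref{thm-main}(1) use neither the cofibrancy of the units nor
condition (ii) of Definition~\ref{def-weak}. Also, \cite[3.2]{SS03} requires
the cofibrant objects of the model structures on monoids and modules to be
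retracts of cell objects. We have not used this requirement.
\end{remark}

\section{Replacements without a model structure on monoids}
\label{sec-replace}

In this section we work in one monoidal model category with cofibrant unit
and construct the two replacements used for Theorem~\ref{thm-main}(2). Both
lemmas are immediate if the monoids have a model structure.

\begin{lemma}\label{lem-projective}
Every monoid $S$ receives a weak equivalence from a projective monoid.
\end{lemma}

\begin{proof}
Start with $B_0=\mI\to S$. Given a monoid map $B_n\to S$, factor it as a
cofibration $a_n\colon B_n\to X_n$ followed by a trivial fibration
$X_n\to S$. Let $B_{n+1}$ be the pushout of monoids
$B_n\leftarrow TB_n\to TX_n$, where $T$ is the free monoid functor. Thus
$c_n\colon X_n\to B_{n+1}$ is universal among the maps from $X_n$ to a monoid
whose restriction to $B_n$ is a monoid map. In particular we obtain
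$B_{n+1}\to S$. Each map $c_na_n\colon B_n\to B_{n+1}$ has the left lifting
property for trivial fibrations of monoids, so all $B_n$ and their colimit
$B$ are projective.

It suffices to show that each $c_n$ is a cofibration. Indeed, the maps
$a_{n+1}c_n\colon X_n\to X_{n+1}$ are then cofibrations, and they are trivial
since they lie over $S$. Sequential colimits of monoids are formed in the
underlying category, so $B$ is also the colimit of the $X_n$. Hence
$X_0\to B$ is a trivial cofibration, and $B\to S$ is a weak equivalence.

Assume that $c_m$ is a cofibration for $m<n$, so that $\mI\to B_n$ is a
cofibration. Write $B'=B_{n+1}$, and factor $c_n$ as a cofibration
$z\colon X_n\to Z$ followed by a trivial fibration $q\colon Z\to B'$. The
composite $e\colon\mI\to B_n\to Z$ is a cofibration. By
Lemma~\ref{lem-transfer}, $B_n$ acts on $Z$ so that $za_n$ and $q$ are
linear. This gives a commutative square
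\[\xymatrix@C=24mm{
B_n\ar[r]^-{\alpha_Z}\ar[d]_{a_n} & [Z,Z]\ar[d]^{(e^*,\,q_*)}\\
X_n\ar[r]_-{(z,\ q^*\alpha_{B'}c_n)} & Z\times_{B'}[Z,B']\ ,}\]
where $\alpha_{B'}$ is the action of $B'$ on itself. By (F1) there is a lift
$X_n\to[Z,Z]$, and it extends to a monoid map $\alpha\colon B'\to[Z,Z]$. The
monoid map $(\alpha,\alpha_{B'})$ factors through $\End(q)$ because its
restriction to $X_n$ does. Since $qe$ is the unit of $B'$, the map
$\sigma=e^*\alpha\colon B'\to Z$ satisfies
\[ q\sigma=(qe)^*\alpha_{B'}=\mathrm{id}\qquad\text{and}\qquad
   \sigma c_n=z\ . \]
So $c_n$ is a retract of the cofibration $z$.
\end{proof}

The second replacement is a familiar zig-zag of endomorphism monoids; compare
\cite[Appendix~A]{SS03a}.

\begin{lemma}\label{lem-fibrant}
If the modules over a monoid $A$ have a model structure, then there are weak
equivalences of monoids $A\leftarrow A'\to A''$ with $A''$ fibrant.
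\end{lemma}

\begin{proof}
For $A$-modules $M$ and $N$, let $[M,N]_A$ represent the functor which sends
$K$ to the set of linear maps $K\otimes M\to N$. These objects enrich
$\Mod A$, with endomorphisms acting from the left. We have $[A,N]_A=N$, and
$[A,A]_A=A$ as monoids.

Choose a trivial cofibration $i\colon A\to N$ in the model category $\Mod A$,
with $N$ fibrant, and put $A''=[N,N]_A$. By adjunction, lifting a cofibration
$K\to K'$ against $i^*\colon A''\to N$ amounts to lifting $i$ against
$[K',N]\to[K,N]$, which is a fibration of modules by (F1). So $i^*$ is a
trivial fibration, and $A''$ is fibrant. Let $A'=A\times_NA''$ be the
endomorphism monoid of $i$ in $\Mod A$. The projection $A'\to A$ is a base
change of $i^*$, hence a trivial fibration. The projection $A'\to A''$ is
then a weak equivalence by two out of three.
\end{proof}

\end{document}
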